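\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\bR{{\mathbf{R}}}
\def\bE{{\mathbf{E}}}
\def\Tr{\mathop{\rm Tr}}
\def\Prob{\mathop{\rm Prob}}
\def\Fro{{\rm Fro}}
\def\Opt{{\rm Opt}}
\def\Gap{{\rm DualityGap}}
\def\Clin{{\cal C}_{\rm lin}}
\def\Csep{{\cal C}_{\rm sep}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\begin{document}
\title{On solving polynomial convex problems to high accuracy\\ at the cost of one change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dense polynomial of degree $d$ in $n$ variables has order of $n^d$ coefficients. To minimize a convex one to high accuracy, cutting plane methods read all of them about $n$ times. We show that randomization removes this factor. After one linear change of variables, a convex polynomial of fixed degree $d\geq4$ can be minimized within accuracy $\epsilon$ over any convex body in $\widetilde O(n^d)$ arithmetic operations and $\widetilde O(n)$ calls to a separation oracle. Here $\widetilde O$ hides only logarithmic factors, including the dependence on $\epsilon$. The change of variables is found within the same budget and is carried out by matrix multiplication. The overall complexity thus drops from $n^{d+1}$ to $n^{d+\alpha_d+o(1)}$, where $\alpha_d<0.2$ and $\alpha_d\to0$ as $d\to\infty$, while order of $n^d$ operations are necessary. The result extends to convex-concave saddle point problems with a separable leading form. It rests on a new inequality for convex forms: in a suitable basis, every slice of the coefficient tensor has polylogarithmic Frobenius norm.
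\end{abstract}

\section{Introduction}
This paper shows that a convex polynomial can be minimized to {\sl high accuracy} at a cost close to the cost of reading it. The background is as follows. Fix the degree $d$ and let $n$ be the number of variables. A dense polynomial has order of $n^d$ coefficients, and this is also the number of arithmetic operations (a.o.) spent on one gradient. Cutting plane methods \cite{Vaidya,JLSW} reach accuracy $\epsilon$ with about $n\ln(1/\epsilon)$ gradients, hence with about $n^{d+1}\ln(1/\epsilon)$ a.o. Ben-Tal and Nemirovski \cite{BN}, extending an approach to matrix games which goes back to \cite{GK}, proposed to replace the gradients by cheap unbiased estimates, obtained by sampling the arguments of the underlying multilinear forms. Their method can be much faster than its deterministic competitors. However, its iteration count grows as $\epsilon^{-2}$, and its efficiency depends on the geometry of the domain. The natural question is whether sampling can also accelerate polynomial convex optimization when high accuracy is required and the geometry is arbitrary.

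Little is known about this regime. Nesterov \cite{NesTensor} pointed out the lack of methods designed for general convex polynomials. Slot, Steurer and Wiedmer \cite{SSW} proved bounds on the size of the solutions and deduced polynomial time solvability by the Ellipsoid method. For quartics, there are methods whose rate depends on a condition number of the leading form \cite{NesQuartic}, and a method with about $k^{1/5}$ iterations when this form is given as a sum of $k$ fourth powers of linear forms \cite{Bullins}. For general convex polynomials we know of no published bound better than $n^{d+1}$.

Our contribution (Theorem \ref{main}) is a randomized algorithm whose complexity, up to logarithmic factors, is
$$
n^d\ \hbox{a.o.}\ +\ n\ \hbox{calls to a separation oracle}\ +\ \hbox{one linear substitution in the leading form}.
$$
It applies to every convex polynomial of degree $d\geq4$ and to every convex body. No certificate of convexity is needed, and no condition number appears outside of a logarithm. The substitution is a sequence of $d$ matrix products, so the overall complexity is at most $n^{4.2}$ for quartics and $n^{6.16}$ for sextics. The excess over $n^d$ in the exponent tends to zero as $d$ grows, and it vanishes for all $d$ if the exponent of matrix multiplication is 2. No algorithm can do with $o(n^d)$ operations (Proposition \ref{lower}). For convex polynomials this is an analogue of solving Linear Programs in matrix multiplication time \cite{CLS}.

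The main new ingredient is Theorem \ref{structure}. In a basis where the Gaussian average of the Hessian of a convex form is close to the identity, every slice of the coefficient tensor has Frobenius norm polylogarithmic in $n$. Consequently, roughly a $1/n$ fraction of the coefficients yields a gradient estimate good enough for a cutting plane step. The other ingredients have precursors. Our basis is a variant of the positions of Lewis \cite{Lewis} and of Figiel and Tomczak-Jaegermann \cite{FT}. Sampling after preconditioning is used for $\ell_p$-regression in \cite{CP,YCRM}, where the objective is an explicit sum of powers. Sampling with probabilities proportional to squares is used in \cite{CHW}, and sampling relative to a reference point in \cite{JZ,CJST}. We recall from \cite{MOSZ} the observation that a cutting plane method needs accurate gradients only in the direction of the solution. Accuracy certificates are from \cite{NOR}.

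The result has three limitations. First, with schoolbook matrix multiplication the substitution costs $n^{d+1}$ a.o., so the gain requires either fast multiplication or several problems sharing a leading form. Second, sparsity of the polynomial is not exploited. Third, of the saddle point problems of \cite{BN} we cover only those whose leading form is a convex form of $x$ minus a convex form of $y$.

Section \ref{sect:sit} states the problem and recalls what we need about cutting planes. Section \ref{sect:rand} describes the gradient estimates, and Section \ref{sect:compl} presents the algorithm and its complexity. Section \ref{sect:ill} gives two applications. The longer proofs are in the Appendix.

\section{Situation and Goals}\label{sect:sit}
\subsection{Problem Statement}
Let $X\subset E_x$ and $Y\subset E_y$ be convex compact sets, let $E=E_x\times E_y=\bR^n$, $n\geq2$, and let $Z=X\times Y$. Fix an even $d\geq4$ and consider a polynomial
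$$
\phi(z)=\sum_{k=0}^dT_k[z,\dots,z],\qquad z=(x,y),
$$
where the symmetric $k$-linear forms $T_k$ are given by the arrays of their coefficients. We assume that $\phi$ is convex-concave on $Z$ and consider the problem
\begin{equation}\label{SP}
\min_{x\in X}\max_{y\in Y}\phi(x,y).
\end{equation}
An {\sl $\epsilon$-solution} is a point $(x,y)\in Z$ with
$$
\Gap(x,y):=\max_{y'\in Y}\phi(x,y')-\min_{x'\in X}\phi(x',y)\leq\epsilon.
$$
We allow $E_y=\{0\}$, in which case an $\epsilon$-solution is an $\epsilon$-minimizer of $\phi$ on $X$. The monotone mapping associated with (\ref{SP}) is $F(z)=[\nabla_x\phi(z);-\nabla_y\phi(z)]$. Throughout, $|\cdot|$ is the Euclidean norm, and a {\sl form} is a homogeneous polynomial.

\begin{quote}
{\bf Assumption A.} {\sl $T_d[z,\dots,z]=P_x(x)-P_y(y)$, where $P_x$, $P_y$ are convex (possibly zero) forms of degree $d$ on $E_x$, $E_y$.}
\end{quote}
We set $P(z)=P_x(x)+P_y(y)$, so that the homogeneous component of $F$ of degree $d-1$ is $\nabla P$. Assumption A holds automatically when we minimize a polynomial which is convex on the entire space, since then $P(x)=\lim_{t\to\infty}t^{-d}\phi(tx)$.

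\begin{quote}
{\bf Assumption B.} {\sl We are given $z_0$, $0<r\leq R$ and $V>0$ such that $Z$ contains the ball of radius $r$ centered at $z_0$, is contained in the concentric ball of radius $R$, and $\max_Z\phi-\min_Z\phi\leq V$. A separation oracle, at the cost of $\Csep$ a.o., either reports that $z\in Z$ or returns $e\neq0$ with $\langle e,z'-z\rangle\leq0$ for all $z'\in Z$.}
\end{quote}
Given $\epsilon\in(0,V]$ and $\delta\in(0,1/2]$, we want to find an $\epsilon$-solution with probability at least $1-\delta$. The parameters $r,R,V,\epsilon,\delta$ enter our bounds only through
$$
\Lambda=\ln\frac{nRV}{r\epsilon\delta}.
$$
As in \cite{BN}, we count operations of real arithmetic; a uniform random real costs $O(1)$ a.o., and an $n\times n$ eigenvalue decomposition costs $O(n^3)$ a.o. The positive constants $C,c$, which may change from line to line, and the constants hidden in $O(\cdot)$ depend solely on $d$. We write $\ell=1+\ln n$.

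Let $\Clin$ be the cost of passing from the coefficients of a $d$-linear form $T$ to those of $T[L\cdot,\dots,L\cdot]$, where $L$ is an $n\times n$ matrix. This takes $d$ products of an $n\times n$ matrix by an $n\times n^{d-1}$ matrix. Denoting the exponent of such a product by $d+\alpha_d$, we have
\begin{equation}\label{clin}
\Clin\leq n^{d+\alpha_d+o(1)}.
\end{equation}
Splitting a product into blocks shows that $\alpha_d$ does not increase with $d$ and that $\alpha_d\leq\omega-2$, where $\omega$ is the exponent of square matrix multiplication. It is known that $\alpha_4<0.1998$ and $\alpha_6<0.1573$ \cite{LU}, and that $\alpha_d\to0$ as $d\to\infty$ \cite{LR}.

\subsection{Background on cutting planes and accuracy certificates}
We use the volumetric method of Vaidya in the following form.
\begin{theorem}[\cite{Vaidya}]\label{vaidya}
Given a cube in $\bR^n$ with half-side $R$, and $\varrho\in(0,R)$, there is a deterministic procedure which makes $O(n\ln(2nR/\varrho))$ consecutive queries $z_t\in\bR^n$, at the cost of $O(n^3)$ a.o. each, and receives nonzero replies $e_t\in\bR^n$. Whatever the replies are, the set of points $z$ of the cube with $\langle e_t,z-z_t\rangle\leq0$ for all $t$ contains no ball of radius $\varrho$.
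\end{theorem}
The next consequence is in the spirit of \cite{NOR}. The replies in it need not be values of a monotone mapping.
\begin{lemma}\label{cert}
Let $0<\tau\leq W$ and $\Lambda'=\ln(2nRW/(r\tau))$. There is a procedure which queries $O(n\Lambda')$ points $z_t\in Z$, calls the separation oracle $O(n\Lambda')$ times, spends $O(n^4\Lambda'^3)$ additional a.o., and has the following property. If the replies $e_t$ satisfy $|\langle e_t,z_t-z\rangle|\leq W$ for all $z\in Z$, it outputs weights $\lambda_t\geq0$, $\sum_t\lambda_t=1$, such that
\begin{equation}\label{eqcert}
\sum_t\lambda_t\langle e_t,z_t-z\rangle\leq\tau\quad\forall z\in Z.
\end{equation}
\end{lemma}
The proof is in Appendix \ref{app:cert}. We also recall that, by convexity-concavity of $\phi$, for any points $z_t\in Z$ and any such weights,
\begin{equation}\label{gap}
\Gap\Big(\sum_t\lambda_tz_t\Big)\leq\max_{z\in Z}\sum_t\lambda_t\langle F(z_t),z_t-z\rangle.
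\end{equation}

\section{Randomization}\label{sect:rand}
Lemma \ref{cert} makes about $n$ queries, so we can afford about $n^{d-1}$ a.o. per query. This is enough to treat exactly all terms of $\phi$ of degree less than $d$. Only the leading form has to be sampled.

\paragraph{Sampling a form.} Let $T\neq0$ be a symmetric $d$-linear form on $\bR^n$. We denote by $\|T\|_\Fro$ the Euclidean norm of its array of coefficients, and by $T[v]$ the {\sl slice} $T[v,\cdot,\dots,\cdot]$. For a multi-index $J=(j_1,\dots,j_{d-1})$ let $T_J=(T_{j_1\dots j_{d-1}i})_{i=1}^n\in\bR^n$ and $u_J=u_{j_1}\cdots u_{j_{d-1}}$. The gradient of $T[u,\dots,u]$ is $d\sum_Ju_JT_J$. For $u\neq0$, we draw $J$ from the distribution
\begin{equation}\label{xi}
p_J=\frac12\,\frac{u_J^2}{|u|^{2(d-1)}}+\frac12\,\frac{|T_J|^2}{\|T\|_\Fro^2}\qquad\hbox{and set}\qquad\xi=\frac{d\,u_J}{p_J}\,T_J.
\end{equation}
For $u=0$ we set $\xi=0$. The first component of the mixture is a product distribution, and the second is sampled by bisection in a table computed once in $O(n^d)$ a.o. Thus a draw costs $O(n)$ a.o. We have $p_J\geq|u_J||T_J|/(|u|^{d-1}\|T\|_\Fro)$ and $p_J\geq u_J^2/(2|u|^{2(d-1)})$. Hence $\xi$ is an unbiased estimate of the gradient, and
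\begin{equation}\label{moments}
|\xi|\leq d\,\|T\|_\Fro|u|^{d-1},\qquad \bE\langle\xi,v\rangle^2\leq2d^2\|T[v]\|_\Fro^2|u|^{2(d-1)}\quad\forall v\in\bR^n.
\end{equation}

\paragraph{The estimate of $F$.} The form $P$ may be degenerate, so we replace it by
$$
Q(h)=P(h)+\eta|h|^d
$$
with a small $\eta>0$. Since $Q$ is convex, even and positive definite, $\|h\|:=Q(h)^{1/d}$ is a norm. Given a nonsingular matrix $L$, let $T$ be the symmetric $d$-linear form with $T[u,\dots,u]=Q(Lu)$.

Fix a {\sl reference point} $\bar z\in Z$. The mapping $h\mapsto F(\bar z+h)-\nabla P(h)$ is a polynomial of degree at most $d-2$. Its $O(n^{d-1})$ coefficients are found in $O(n^d)$ a.o. by successive contractions of the forms $T_k$ with $\bar z$. Given $z=\bar z+h$, we draw $s$ independent copies $\xi_1,\dots,\xi_s$ of (\ref{xi}) for $u=L^{-1}h$ and set
\begin{equation}\label{G}
G(z)=\big[F(\bar z+h)-\nabla P(h)\big]-\eta\nabla|h|^d+\frac1s\sum_{j=1}^sL^{-T}\xi_j.
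\end{equation}
The last term has expectation $\nabla Q(h)$, so $\bE\,G(z)=F(z)$. Computing $G(z)$ takes $O(n^{d-1}+sn)$ a.o.

As we shall see, the error of $G(z)$ in a direction $v$ should be a small fraction of $\|h\|^{d-1}\|v\|$. The bounds (\ref{moments}), however, involve Euclidean norms, and in a poor basis they are larger by an arbitrary factor. Everything thus depends on whether some $L$ allows $s\approx n^{d-2}$.

\section{Complexity Analysis}\label{sect:compl}
\subsection{Preliminaries}
\paragraph{Balanced forms.} Let $g\sim{\cal N}(0,I_n)$. We call a convex form $Q$ {\sl balanced} if
$$
\tfrac12I\preceq\bE\,\nabla^2Q(g)\preceq2I.
$$
Any nondegenerate convex form can be balanced cheaply.
\begin{lemma}\label{balance}
Let $Q$ be a form of degree $d$, and let $0<a\leq b$ be such that $Q(h)-a|h|^d$ is convex and $Q(h)\leq b|h|^d$. A nonsingular matrix $L$ for which $u\mapsto Q(Lu)$ is balanced can be found in $O(n^d\ln^3(nb/a))$ a.o.
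\end{lemma}
The proof is in Appendix \ref{app:bal}. The following theorem, proved in Appendix \ref{app:str}, is the heart of the matter.
\begin{theorem}\label{structure}
Let $Q(u)=T[u,\dots,u]$ be a balanced convex form of degree $d$ on $\bR^n$, with $T$ symmetric. Then for all $v\in\bR^n$
$$
(a)\quad|v|\leq Cn^{1/2-1/d}Q(v)^{1/d},\qquad\qquad(b)\quad\|T[v]\|_\Fro\leq C\ell^{\,d/2-1}|v|.
$$
\end{theorem}
Both bounds are attained, up to the logarithmic factor, by a multiple of $\sum_iu_i^d$. The point of $(b)$ is that it holds for {\sl every} convex form. Bounding the entries of the Hessian one at a time gives only $\|T[v]\|_\Fro\leq C\sqrt n\,|v|$, and with that bound sampling would be no cheaper than exact computation.

\begin{corollary}\label{noise}
Let $L$ in {\rm(\ref{G})} be such that $Q(L\cdot)$ is balanced, and let $h=z-\bar z$. Then, surely,
\begin{equation}\label{sure}
|\langle G(z)-F(z),v\rangle|\leq Cn^d\|h\|^{d-1}\|v\|\quad\forall v\in\bR^n.
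\end{equation}
Moreover, for every fixed $v$ and every $\vartheta\in(0,1]$,
\begin{equation}\label{tail}
\Prob\big\{|\langle G(z)-F(z),v\rangle|>\vartheta\|h\|^{d-1}\|v\|\big\}\leq2\exp\{-c\,s\,\vartheta^2/(n\ell)^{d-2}\}.
\end{equation}
\end{corollary}
{\bf Proof.} Assume $h,v\neq0$, the other cases being trivial, and put $u=L^{-1}h$, $w=L^{-1}v$. By Theorem \ref{structure}$(a)$,
$$
|u|^{d-1}|w|\leq Cn^{d/2-1}\|h\|^{d-1}\|v\|.
$$
By Theorem \ref{structure}$(b)$, $\|T[w]\|_\Fro\leq C\ell^{d/2-1}|w|$, whence also $\|T\|_\Fro\leq C\sqrt n\,\ell^{d/2-1}$. In view of (\ref{moments}), the ratio $\langle G(z)-F(z),v\rangle/(\|h\|^{d-1}\|v\|)$ is the average of $s$ independent centered variables with variance at most $B^2$ and magnitude at most $\sqrt nB$, where $B=C(n\ell)^{d/2-1}\geq\sqrt n$. This gives (\ref{sure}). Bernstein's inequality bounds the probability in (\ref{tail}) by
$$
2\exp\Big\{-\frac{s\vartheta^2}{2B^2+\frac23\sqrt nB\vartheta}\Big\}\leq2\exp\Big\{-\frac{s\vartheta^2}{3B^2}\Big\}.\eqno\Box
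$$

\paragraph{Growth of $F$.} The sampling error will be absorbed by the curvature which the leading form forces on $\phi$. Related inequalities for convex polynomials appear in \cite{NesQuartic,ACZ}.
\begin{lemma}\label{growth}
Let $c_0=4^{-d}$. For all $z,z'\in Z$,
$$
|\langle F(z),z-z'\rangle|\leq CV,\qquad\langle F(z)-F(z'),z-z'\rangle\geq c_0P(z-z').
$$
In particular, $P(z-z')\leq CV$.
\end{lemma}
{\bf Proof.} The univariate polynomials $\phi(x+t(x'-x),y)$ and $\phi(x,y+t(y'-y))$ vary by at most $V$ on $[0,1]$. By Markov's inequality their derivatives at $0$ are $O(V)$, which is the first claim. Next, with $h=z-z'$, the polynomial $t\mapsto\langle F(z'+th),h\rangle$ is nondecreasing on $[0,1]$, has degree at most $d-1$, and its coefficient at $t^{d-1}$ is $dP(h)$. By Chebyshev's theorem its variation on $[0,1]$ is at least $4^{2-d}dP(h)$. \qed

\subsection{The algorithm and its complexity}
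With a small enough $c$ and large enough $C$, set
$$
\tau=cV\Big(\frac{\epsilon}{n^dV}\Big)^2,\quad\eta=\frac{\tau}{(2R)^d},\quad W=Cn^dV,\quad K=\Big\lceil\log_3\frac V\tau\Big\rceil,\quad s=\big\lceil C(n\ell)^{d-2}\Lambda\big\rceil.
$$
\begin{quote}
{\bf Preprocessing.} Form $Q=P+\eta|\cdot|^d$, find $L$ by Lemma \ref{balance}, and compute the coefficients $T$ of $Q(L\cdot)$ and the sampling table. Set $\bar z_0=z_0$.

{\bf Stage $k=0,\dots,K$.} Run the procedure of Lemma \ref{cert} with the parameters $\tau,W$. Answer each query $z_t$ by a fresh estimate $G(z_t)$ with the reference point $\bar z_k$. Set $\bar z_{k+1}=\sum_t\lambda_tz_t$.

{\bf Output} $\bar z_{K+1}$.
\end{quote}
Our main result is as follows.
\begin{theorem}\label{main}
Under Assumptions A and B, the algorithm outputs an $\epsilon$-solution to {\rm(\ref{SP})} with probability at least $1-\delta$, and it always terminates within
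\begin{equation}\label{total}
O\big(n^d\Lambda^{d+1}+n\Lambda^2\Csep+\Clin\big)\ \hbox{a.o.}
\end{equation}
\end{theorem}
{\bf Proof.} {\bf 1$^0$.} Since $\eta|z-z'|^d\leq\tau\leq V$ on $Z\times Z$, Lemma \ref{growth} gives
\begin{equation}\label{diam}
\|z-z'\|^d\leq CV\quad\forall z,z'\in Z.
\end{equation}
Together with (\ref{sure}) and Lemma \ref{growth}, this shows that the replies always satisfy the premise of Lemma \ref{cert}. Since $\ln(W/\tau)=O(\Lambda)$, there are $O(\Lambda)$ stages with $O(n\Lambda)$ queries each.

{\bf 2$^0$.} Fix a saddle point $z_*$. Then $\langle F(z_*),z-z_*\rangle\geq0$ on $Z$, so by Lemma \ref{growth}
\begin{equation}\label{sharp}
\langle F(z),z-z_*\rangle\geq c_0P(z-z_*)\geq c_0\|z-z_*\|^d-\tau\quad\forall z\in Z.
\end{equation}
Conditionally on the past, a query $z_t$ and the vector $v_t=z_t-z_*$ are fixed. We apply (\ref{tail}) with $\vartheta=c_02^{-d-1}$ and take the union bound over the $O(n\Lambda^2)$ queries. By the choice of $s$, with probability at least $1-\delta$ every query of every stage $k$ satisfies
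$$
|\langle G(z_t)-F(z_t),v_t\rangle|\leq\vartheta\|z_t-\bar z_k\|^{d-1}\|v_t\|\leq\vartheta(\|v_t\|+\rho_k)^d\leq\frac{c_0}4\big(\|v_t\|^d+\rho_k^d\big),
$$
where $\rho_k=\|\bar z_k-z_*\|$. Assume from now on that this event occurs.

{\bf 3$^0$.} Combining the last inequality with (\ref{sharp}), we get
$$
\langle G(z_t),z_t-z_*\rangle\geq\frac{3c_0}4\|v_t\|^d-\frac{c_0}4\rho_k^d-\tau.
$$
We average with the weights $\lambda_t$ and use (\ref{eqcert}) at $z=z_*$ and the convexity of $\|\cdot\|^d$:
\begin{equation}\label{contr}
\rho_{k+1}^d\leq\sum_t\lambda_t\|v_t\|^d\leq\frac13\rho_k^d+\frac{3\tau}{c_0}.
\end{equation}
Since $\rho_0^d\leq CV$, it follows that $\rho_K^d\leq C\tau$.

{\bf 4$^0$.} At the last stage, (\ref{contr}) and the triangle inequality give $\sum_t\lambda_t\|z_t-\bar z_K\|^d\leq C\tau$. By (\ref{gap}), (\ref{eqcert}), (\ref{sure}), (\ref{diam}) and H\"older's inequality,
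$$
\Gap(\bar z_{K+1})\leq\tau+Cn^dV^{1/d}\sum_t\lambda_t\|z_t-\bar z_K\|^{d-1}\leq\tau+Cn^dV(\tau/V)^{1-1/d}.
$$
As $(\tau/V)^{1-1/d}\leq(\tau/V)^{1/2}$, the right hand side is at most $\epsilon$ when the constant in the definition of $\tau$ is small enough.

{\bf 5$^0$.} It remains to count operations. Since $Z$ contains a ball of radius $r$, Lemma \ref{growth} gives $P(h)\leq CV(|h|/r)^d$. Thus Lemma \ref{balance} applies with $a=\eta$ and $b=\eta+CV/r^d$, and $\ln(nb/a)=O(\Lambda)$. Preprocessing therefore costs $O(n^d\Lambda^3+\Clin)$ a.o. A stage costs $O(n^d)$ a.o. for the expansion at $\bar z_k$, $O(n\Lambda\cdot sn)=O(n^d\Lambda^d)$ a.o. for the estimates, and $O(n^4\Lambda^3+n\Lambda\Csep)$ a.o. for the procedure of Lemma \ref{cert}. Summing over the stages, we arrive at (\ref{total}). \qed

Preprocessing uses only $P$ and $\eta$. Problems which share them can therefore share the substitution, and each further problem is solved in nearly linear time with schoolbook linear algebra. Apart from $\Clin$ and the logarithms, the dependence of (\ref{total}) on the size of the polynomial is optimal.
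\begin{proposition}\label{lower}
For all large $n$ there are a Euclidean ball $X\subset\bR^n$ of radius $1$, an $\epsilon\geq cn^{1-d/2}$, and a family of convex polynomials of degree $d$ varying by $O(n^{d/2})$ on $X$, with the following property. A randomized algorithm which, with probability at least $2/3$, finds an $\epsilon$-minimizer on $X$ of every member of the family reads, on some member, at least $\frac13\binom nd$ coefficients in expectation.
\end{proposition}
The proof is in Appendix \ref{app:low}.

\section{Illustrations}\label{sect:ill}
Below, $\widetilde O$ hides factors polynomial in $\Lambda$.

\subsection{Illustration I: convex polynomial programming}
The problem is to minimize a convex polynomial of degree $d\geq4$ over a polytope with $m$ facets satisfying Assumption B. Here $\Csep=O(mn)$, and Theorem \ref{main} together with (\ref{clin}) gives the complexity
$$
\widetilde O\big(n^{d+\alpha_d+o(1)}+mn^2\big)\qquad\hbox{in place of the cutting plane bound}\qquad\widetilde O\big(n^{d+1}+mn^2\big).
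$$
Crude values of $R$ and $V$ suffice; for instance, one can take $V=2\sum_{k\geq1}\|T_k\|_\Fro(|z_0|+R)^k$. Linear equality constraints can be eliminated by one more substitution.

As an example, consider portfolio selection with four moments. If $\zeta$ is the centered vector of returns and $\mu$ is the vector of mean returns, one minimizes over the simplex the quartic
$$
-\langle\mu,x\rangle+c_2\bE\langle\zeta,x\rangle^2-c_3\bE\langle\zeta,x\rangle^3+c_4\bE\langle\zeta,x\rangle^4,
$$
which is convex when $c_2,c_4>0$ and $3c_3^2\leq8c_2c_4$. Given the moment tensors, we solve the problem in $\widetilde O(n^{4.2})$ a.o., while one gradient costs order of $n^4$ a.o.

Assumption A also allows us to add to a convex polynomial of degree $d$ any term of lower degree which is convex-concave on $Z$. An example is the cubic term $\Tr(y{\cal A}(x))$, which is used in \cite{BN} to represent the maximal eigenvalue of a quadratic matrix pencil ${\cal A}(x)$.

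\subsection{Illustration II: minimizing the maximum of convex polynomials}
Let $f=(f_1,\dots,f_k)$ be a collection of $k\leq n$ convex polynomials on $\bR^n$ of degree at most $d$, bounded in magnitude by $V$ on a convex body $X$ satisfying Assumption B. We want to find
$$
\Opt=\min_{x\in X}\max_if_i(x)=\min_{x\in X}\max_{y\in\Delta}\langle y,f(x)\rangle,
$$
where $\Delta$ is the standard simplex in $\bR^k$. This cost function does not satisfy Assumption A in general, but its restriction to a fixed $y$ does. We apply Lemma \ref{cert} to $\Delta$, inside its affine hull, with $\tau=\epsilon/2$ and $W=2V$. Given a query $y_t$, we use Theorem \ref{main} to find an $\epsilon/2$-minimizer $x_t$ of $\langle y_t,f(\cdot)\rangle$ on $X$, and we reply with $-f(x_t)$. For $\bar x=\sum_t\lambda_tx_t$, convexity and (\ref{eqcert}) give
$$
\max_if_i(\bar x)\leq\max_{y\in\Delta}\sum_t\lambda_t\langle y,f(x_t)\rangle\leq\sum_t\lambda_t\langle y_t,f(x_t)\rangle+\frac\epsilon2\leq\Opt+\epsilon.
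$$
There are $\widetilde O(k)$ queries, among which we split the failure probability. Forming $\langle y_t,f(\cdot)\rangle$ and computing $f(x_t)$ take $O(kn^d)$ a.o. The overall complexity is therefore
$$
\widetilde O\big(kn^d\,(n^{\alpha_d+o(1)}+k)+kn\,\Csep\big).
$$
The input has size of order $kn^d$, and the cutting plane method passes over it about $n$ times. Here this factor is replaced by $n^{\alpha_d+o(1)}+k$.

\begin{thebibliography}{99}\small
\bibitem{ACZ} A.A. Ahmadi, A. Chaudhry, J. Zhang. Higher-order Newton methods with polynomial work per iteration. {\sl Adv. Math.} 452 (2024).
\bibitem{BN} A. Ben-Tal, A. Nemirovski. On solving large scale polynomial convex problems by randomized first-order algorithms. arXiv:1210.6853 (2012).
\bibitem{Bullins} B. Bullins. Fast minimization of structured convex quartics. arXiv:1812.10349 (2018).
\bibitem{CJST} Y. Carmon, Y. Jin, A. Sidford, K. Tian. Variance reduction for matrix games. {\sl NeurIPS} (2019).
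\bibitem{CHW} K.L. Clarkson, E. Hazan, D.P. Woodruff. Sublinear optimization for machine learning. {\sl J. ACM} 59 (2012).
\bibitem{CLS} M.B. Cohen, Y.T. Lee, Z. Song. Solving linear programs in the current matrix multiplication time. {\sl J. ACM} 68 (2021).
\bibitem{CP} M.B. Cohen, R. Peng. $\ell_p$ row sampling by Lewis weights. {\sl STOC} (2015).
\bibitem{FT} T. Figiel, N. Tomczak-Jaegermann. Projections onto Hilbertian subspaces of Banach spaces. {\sl Israel J. Math.} 33 (1979).
\bibitem{GK} M.D. Grigoriadis, L.G. Khachiyan. A sublinear-time randomized approximation algorithm for matrix games. {\sl Oper. Res. Lett.} 18 (1995).
\bibitem{Janson} S. Janson. {\sl Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem{JLSW} H. Jiang, Y.T. Lee, Z. Song, S.C.-W. Wong. An improved cutting plane method for convex optimization, convex-concave games, and its applications. {\sl STOC} (2020).
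\bibitem{JZ} R. Johnson, T. Zhang. Accelerating stochastic gradient descent using predictive variance reduction. {\sl NIPS} (2013).
\bibitem{LU} F. Le Gall, F. Urrutia. Improved rectangular matrix multiplication using powers of the Coppersmith--Winograd tensor. {\sl SODA} (2018).
\bibitem{Lewis} D.R. Lewis. Finite dimensional subspaces of $L_p$. {\sl Studia Math.} 63 (1978).
\bibitem{LR} G. Lotti, F. Romani. On the asymptotic complexity of rectangular matrix multiplication. {\sl Theoret. Comput. Sci.} 23 (1983).
\bibitem{MOSZ} A. Marsden, L. O'Carroll, A. Sidford, C. Zhang. Isotropic noise in stochastic and quantum convex optimization. Preprint (2025).
\bibitem{NOR} A. Nemirovski, S. Onn, U.G. Rothblum. Accuracy certificates for computational problems with convex structure. {\sl Math. Oper. Res.} 35 (2010).
\bibitem{NesTensor} Yu. Nesterov. Implementable tensor methods in unconstrained convex optimization. {\sl Math. Program.} 186 (2021).
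\bibitem{NesQuartic} Yu. Nesterov. Quartic regularity. arXiv:2201.04852 (2022).
\bibitem{NN} Yu. Nesterov, A. Nemirovskii. {\sl Interior-Point Polynomial Algorithms in Convex Programming}. SIAM, 1994.
\bibitem{SSW} L. Slot, D. Steurer, M. Wiedmer. Hesse's redemption: efficient convex polynomial programming. arXiv:2511.03440 (2025).
\bibitem{Vaidya} P.M. Vaidya. A new algorithm for minimizing convex functions over convex sets. {\sl Math. Program.} 73 (1996).
\bibitem{YCRM} J. Yang, Y.-L. Chow, C. R\'e, M.W. Mahoney. Weighted SGD for $\ell_p$ regression with randomized preconditioning. {\sl SODA} (2016).
\end{thebibliography}

\appendix
\section{Proofs}
\subsection{Proof of Lemma \ref{cert}}\label{app:cert}
Let $\gamma=\tau/(4W)$. We run the procedure of Theorem \ref{vaidya} with $\varrho=\gamma r$ on the cube with half-side $R$ centered at $z_0$. Queries outside of $Z$ are answered by the separation oracle. Queries in $Z$ are passed on and answered by $e_t$; let ${\cal T}$ be the set of their indices. If $e_t=0$ for some $t\in{\cal T}$, we stop and put $\lambda_t=1$.

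Otherwise, let ${\cal P}\supset Z$ be the intersection of the cube with the half-spaces returned by the separation oracle. The set ${\cal T}$ is nonempty, since ${\cal P}$ contains a ball of radius $r>\varrho$. We claim that
\begin{equation}\label{LP}
\max_{z\in{\cal P}}\min_{t\in{\cal T}}\langle e_t,z_t-z\rangle\leq\tau/2.
\end{equation}
Suppose that some $z\in{\cal P}$ violates this bound. The points $w=(1-\gamma)z+\gamma w'$ with $|w'-z_0|\leq r$ form a ball of radius $\varrho$ in ${\cal P}$, and
$$
\langle e_t,z_t-w\rangle\geq(1-\gamma)\tau/2-\gamma W>0\quad\forall t\in{\cal T}.
$$
This contradicts Theorem \ref{vaidya}.

The left hand side of (\ref{LP}) is a Linear Program with $n+1$ variables and $m=O(n\Lambda')$ constraints. The set ${\cal P}$ lies between the balls of radii $r$ and $\sqrt nR$ centered at $z_0$, and $|e_t|\leq2W/r$ for $t\in{\cal T}$. The standard path-following method \cite{NN} therefore finds a $\tau/2$-optimal dual feasible solution in $O(\sqrt m\Lambda')$ Newton steps of $O(mn^2)$ a.o. each. By weak duality, the multipliers $\lambda_t$ of the constraints indexed by ${\cal T}$ satisfy (\ref{eqcert}). \qed

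\subsection{Proof of Theorem \ref{structure}}\label{app:str}
We use two standard facts on Gaussian vectors. First, integration by parts gives
\begin{equation}\label{stein}
\bE\langle\nabla f(g),Ug\rangle=\Tr\big(U\,\bE\nabla^2f(g)\big)
\end{equation}
for every polynomial $f$ and every matrix $U$. Second, a polynomial $p$ of degree $k$ in any number of Gaussian variables satisfies $\|p\|_{L_4}\leq3^{k/2}\|p\|_{L_2}$ \cite[Chapter 5]{Janson}, whence by H\"older's inequality
\begin{equation}\label{hyper}
\|p\|_{L_2}\leq3^k\,\bE|p|.
\end{equation}

\paragraph{1$^0$.} We start with $(a)$. By Euler's identity and (\ref{stein}), $d\,\bE Q(g)=\Tr\bE\nabla^2Q(g)\leq2n$. Since $Q^{1/d}$ is a seminorm, the polarization formula gives $|T[h_1,\dots,h_d]|\leq C\prod_iQ(h_i)^{1/d}$. Therefore
$$
\tfrac12|v|^2\leq d(d-1)\,\bE\,T[v,v,g,\dots,g]\leq CQ(v)^{2/d}\,\bE\,Q(g)^{1-2/d}\leq CQ(v)^{2/d}n^{1-2/d},
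$$
which is $(a)$.

\paragraph{2$^0$.} For $(b)$ we have to control the Hessian at a Gaussian point along directions which are correlated with this point. The basic case is that of a projection.
\begin{lemma}\label{flat}
Let $f$ be a convex polynomial of degree at most $d$ on $\bR^n$, let $M=\bE\nabla^2f(g)$, and let $\Pi$ be an orthoprojector. Then the polynomial $\chi(t)=\bE f(g-\Pi g+t\Pi g)$ satisfies
$$
\chi'(1)=\Tr(\Pi M),\qquad\chi''(1)\leq d^2\Tr(\Pi M),\qquad\max_{|t|\leq2}|\chi''(t)|\leq C\Tr(\Pi M).
$$
\end{lemma}
{\bf Proof.} The first relation is (\ref{stein}). The polynomial $\chi$ is convex. It is also even, because $\Pi g$ is symmetric and independent of $g-\Pi g$. Hence $|\chi'|\leq\chi'(1)$ on $[-1,1]$. Markov's inequality gives the second relation. The third follows because all norms on the space of univariate polynomials of degree at most $d$ are equivalent. \qed

\paragraph{3$^0$.} We pass from projections to arbitrary matrices.
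\begin{lemma}\label{linear}
In the situation of Lemma \ref{flat}, assume that $M\succeq I$. Then for every $n\times n$ matrix $U$
$$
q(U):=\bE\,\langle Ug,\nabla^2f(g)\,Ug\rangle\leq2d^2(1+\ln\Tr M)\big[\Tr(U^TMU)+\Tr(UMU^T)\big].
$$
\end{lemma}
{\bf Proof.} The quadratic form $q$ is positive semidefinite, so $\sqrt q$ is a seminorm. Lemma \ref{flat} says that $q(\Pi)\leq d^2\Tr(\Pi M)$ for every orthoprojector $\Pi$.

Let $S\succeq0$ have eigenvalues $\kappa_1\geq\dots\geq\kappa_n\geq\kappa_{n+1}:=0$ and orthonormal eigenvectors $b_1,\dots,b_n$. Put $w_i=b_i^TMb_i\geq1$ and $W_i=w_1+\dots+w_i$, with $W_0=0$. We have $S=\sum_i(\kappa_i-\kappa_{i+1})\Pi_i$, where $\Pi_i$ projects onto the span of $b_1,\dots,b_i$, and $\Tr(\Pi_iM)=W_i$. Therefore
\begin{align*}
\sqrt{q(S)}&\leq d\sum_i(\kappa_i-\kappa_{i+1})\sqrt{W_i}=d\sum_i\kappa_i\big(\sqrt{W_i}-\sqrt{W_{i-1}}\big)\\
&\leq d\sum_i\frac{\kappa_iw_i}{\sqrt{W_i}}\leq d\Big(\sum_i\kappa_i^2w_i\Big)^{1/2}\Big(\sum_i\frac{w_i}{W_i}\Big)^{1/2}.
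\end{align*}
Here $\sum_i\kappa_i^2w_i=\Tr(SMS)$ and $\sum_iw_i/W_i\leq1+\ln(W_n/W_1)\leq1+\ln\Tr M$. Splitting a symmetric matrix $S$ into its positive and negative parts, we obtain
\begin{equation}\label{sym}
q(S)\leq2d^2(1+\ln\Tr M)\Tr(SMS).
\end{equation}

Now let $A$ be skew-symmetric. The function $t\mapsto\bE f(e^{tA}g)$ is constant. Its second derivative at $0$ is $q(A)+\bE\langle\nabla f(g),A^2g\rangle$, so by (\ref{stein})
\begin{equation}\label{skew}
q(A)=-\Tr(A^2M)=\Tr(A^TMA).
\end{equation}
Finally, write $U=S+A$ with $S$ symmetric and $A$ skew-symmetric. Then $q(U)\leq2q(S)+2q(A)$, and by the parallelogram identity
$$
2\Tr(SMS)+2\Tr(A^TMA)=\Tr(U^TMU)+\Tr(UMU^T).
$$
Together with (\ref{sym}) and (\ref{skew}), this proves the lemma. \qed

\paragraph{4$^0$.} Next we pass from linear to multilinear directions. Let $g^1,\dots,g^{d-2}$ be independent copies of $g$, and let
$$
w=g^1+\dots+g^{d-2},\qquad H=I+\nabla^2Q(w).
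$$
Since $Q$ is balanced and homogeneous, $\bE H\preceq CI$. For $0\leq k\leq d-2$, let $a_k$ be the smallest constant such that
\begin{equation}\label{ak}
\bE\langle u,Hu\rangle\leq a_k\|A\|_\Fro^2,\qquad u=A[g^1,\dots,g^k,\cdot]\in\bR^n,
\end{equation}
for all $(k+1)$-linear forms $A$, not necessarily symmetric. Clearly $a_0\leq C$. We claim that
\begin{equation}\label{rec}
a_k\leq C\ell\,a_{k-1},\qquad1\leq k\leq d-2.
\end{equation}

Write $u=Ug^k$, where the matrix $U$ is multilinear in $g^1,\dots,g^{k-1}$. Let $\bE_k$ denote the expectation over $g^k$ only, and let $M=\bE_kH\succeq I$. With the remaining Gaussian vectors fixed, we apply Lemma \ref{linear} to the convex polynomial $f(\zeta)=Q(w-g^k+\zeta)+\frac12|\zeta|^2$. This gives
$$
\bE_k\langle u,Hu\rangle\leq2d^2(1+\ln\Tr M)\,p,\qquad p=\Tr(U^TMU)+\Tr(UMU^T).
$$
The function $(1+\ln t)^2$ is concave for $t\geq1$, and $\bE\Tr M\leq Cn$, so that $\|1+\ln\Tr M\|_{L_2}\leq C\ell$. Further, $p$ is a nonnegative polynomial of degree at most $3d$ in the remaining Gaussian vectors. By the Cauchy inequality and (\ref{hyper}),
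$$
\bE\langle u,Hu\rangle\leq C\ell\,\bE p.
$$
Since $U$ does not depend on $g^k$, the quantity $\bE p$ is the sum of $\bE\langle u',Hu'\rangle$ over the $n$ columns and the $n$ rows $u'$ of $U$. Each such $u'$ equals $A'[g^1,\dots,g^{k-1},\cdot]$, where $A'$ is obtained from $A$ by fixing one index. The squared Frobenius norms of these $2n$ forms $A'$ sum up to $2\|A\|_\Fro^2$. Thus $\bE p\leq2a_{k-1}\|A\|_\Fro^2$, and (\ref{rec}) follows.

\paragraph{5$^0$.} Now take $A=T[v]$ and $u=A[g^1,\dots,g^{d-2},\cdot]$. Since $\bE u=0$,
$$
\bE\langle v,Hu\rangle=d(d-1)\,\bE\,T[v,u,w,\dots,w].
$$
Expand the $d-2$ copies of $w$. The vector $u$ is odd in each $g^j$, so a term has nonzero expectation only if it contains each $g^j$ exactly once. There are $(d-2)!$ such terms, and each of them equals $T[v,u,g^1,\dots,g^{d-2}]=|u|^2$, whose expectation is $\|T[v]\|_\Fro^2$. As $H\succeq0$, the Cauchy inequality and (\ref{ak}) give
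$$
d!\,\|T[v]\|_\Fro^2=\bE\langle v,Hu\rangle\leq\sqrt{a_0}\,|v|\cdot\sqrt{a_{d-2}}\,\|T[v]\|_\Fro.
$$
By (\ref{rec}) we have $a_{d-2}\leq C\ell^{d-2}$, and $(b)$ is proved. \qed

\subsection{Proof of Lemma \ref{balance}}\label{app:bal}
By scaling we may assume that $a=1$; put $\beta=nb$. For a nonsingular $L$ let
$$
\Sigma=LL^T,\qquad\Phi(L)=\bE Q(Lg)-\ln|\det L|,\qquad M(L)=L^T\,\bE\big[(\nabla^2Q)(Lg)\big]L.
$$
We need $\frac12I\preceq M(L)\preceq2I$, and we shall achieve this by decreasing $\Phi$. By Wick's formula, $\bE[(\nabla^2Q)(Lg)]$ is a multiple of the contraction of the coefficient tensor of $Q$ with $d/2-1$ copies of $\Sigma$. Hence $M(L)$ is computed in $O(n^d)$ a.o., without substituting $L$ into $Q$.

\paragraph{1$^0$.} We start with $L=I$ and repeat the following step. Let $m_1,\dots,m_n$ be the eigenvalues of $M(L)$, and let $\psi(m)=(m-1)^2/(m+1)$. If $\psi(m_i)\leq1/6$ for all $i$, then all $m_i$ belong to $[1/2,5/3]$, and we stop.

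Otherwise, consider the groups formed by the $k$ largest eigenvalues, all of them greater than $1$, or by the $k$ smallest eigenvalues, all of them less than $1$. Select the group which maximizes $\Theta=k\psi(\bar m)$, where $\bar m$ is the mean of the group. Note that $\Theta>1/6$. Let $\Pi$ be the orthoprojector onto the span of the corresponding eigenvectors. Lemma \ref{flat}, applied to $Q(L\cdot)$, and the inequality $-\ln(1+t)\leq-t+t^2$ give, for $|t|\leq1/2$,
$$
\Phi(L(I+t\Pi))-\Phi(L)\leq tk(\bar m-1)+C_1t^2k(\bar m+1),
$$
where $C_1\geq1$ depends solely on $d$. We replace $L$ by $L(I+t\Pi)$ with $t=-(\bar m-1)/(2C_1(\bar m+1))$. This reduces $\Phi$ by at least $\Theta/(4C_1)>1/(24C_1)$.

\paragraph{2$^0$.} Let us compare $\Theta$ with $\Phi(L)-\inf\Phi$. The function $\Phi$ depends only on $\Sigma$, so it suffices to consider competitors $LS$ with symmetric $S\succ0$. By convexity of $Q$ and (\ref{stein}),
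$$
\Phi(LS)-\Phi(L)\geq\Tr\big(M(L)(S-I)\big)-\ln\det S\geq-\sum_i(m_i-1-\ln m_i),
$$
the middle expression being smallest at $S=M(L)^{-1}$.

The function $\psi$ decreases on $(0,1]$ and increases on $[1,\infty)$. Hence if the $k$-th largest eigenvalue $m$ exceeds $1$, then $k\psi(m)\leq\Theta$, and similarly for the $k$-th smallest eigenvalue when it is less than $1$. It follows that $\sum_i\psi(m_i)\leq2\ell\Theta$. Also, $m-1-\ln m\leq C(1+\ln_+(1/m))\psi(m)$ for all $m>0$, where $\ln_+=\max[\ln,0]$. Thus
\begin{equation}\label{PL}
\Phi(L)-\inf\Phi\leq C\ell\Big(1+\ln_+\frac1{\min_im_i}\Big)\Theta.
\end{equation}

\paragraph{3$^0$.} It remains to bound $\min_im_i$ from below. We have $\Phi(I)\leq Cbn^{d/2}$ and
$$
\Phi(L)\geq(\Tr\Sigma)^{d/2}-\tfrac n2\ln\Tr\Sigma.
$$
Hence $\Phi(I)-\inf\Phi\leq\beta^C$, and $\Tr\Sigma\leq\beta^C$ throughout the process. By polarization, $\nabla^2Q(h)\preceq Cb|h|^{d-2}I$, so that $\bE[(\nabla^2Q)(Lg)]\preceq\beta^CI$ throughout as well.

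A step with $t>0$ can only decrease $\Sigma^{-1}$. At a step with $t<0$ we have $\Pi\preceq M(L)$, and $\Sigma^{-1}$ increases by at most
$$
3L^{-T}\Pi L^{-1}\preceq3\,\bE[(\nabla^2Q)(Lg)].
$$
Thus after $j$ steps $\lambda_{\min}(\Sigma)\geq(j+1)^{-1}\beta^{-C}$. Since $\nabla^2Q(h)\succeq|h|^{d-2}I$, we get $\min_im_i\geq\lambda_{\min}(\Sigma)^{d/2}$.

By (\ref{PL}), each of the first $j$ steps therefore multiplies $\Phi-\inf\Phi$ by at most $1-c/(\ell\ln(\beta j))$. After $O(\ln^3\beta)$ steps this difference would be less than $1/(24C_1)$, which by 1$^0$ leaves no room for a further step. Each step costs $O(n^d)$ a.o., and the lemma follows. \qed

\subsection{Proof of Proposition \ref{lower}}\label{app:low}
Let ${\bf1}$ be the all-ones vector, let $X$ be the unit ball centered at ${\bf1}$, and let $\mu=n^{d/2-1}$. The family consists of
$$
f_0(x)=|x|^d-d\mu\langle{\bf1},x\rangle\qquad\hbox{and}\qquad f_J(x)=f_0(x)+\prod_{i\in J}x_i,
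$$
where $J$ runs over the $d$-element subsets of $\{1,\dots,n\}$. We have $\nabla^2f_0(x)\succeq d|x|^{d-2}I$, while the Hessian of the monomial has norm at most $d|x|^{d-2}$. Hence all these polynomials are convex. On $X$ we have $\nabla^2f_0\succeq c\mu I$ and $\nabla^2f_J\preceq C\mu I$. Moreover, $\nabla f_0({\bf1})=0$ and $|\nabla f_J({\bf1})|=\sqrt d$, so that
$$
\min_Xf_J\leq f_J({\bf1})-c/\mu.
$$
An $\epsilon$-minimizer $x$ of $f_0$ on $X$ satisfies $|x-{\bf1}|\leq C\sqrt{\epsilon/\mu}$, whence by convexity $f_J(x)\geq f_J({\bf1})-C\sqrt{\epsilon/\mu}$. If $\epsilon$ is a small enough multiple of $1/\mu$, no point is an $\epsilon$-minimizer of both $f_0$ and $f_J$.

With the same random choices, an algorithm behaves identically on $f_0$ and on $f_J$ until it reads a coefficient of the monomial indexed by $J$. To succeed on both with probability at least $2/3$, it must read such a coefficient of $f_0$ with probability at least $1/3$. Summing over $J$ completes the proof. \qed
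\end{document}
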